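\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\gp}{\mathfrak p}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\bar{\QQ}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
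\newcommand{\Norm}{\operatorname{N}}

\begin{document}

\title[Doubly primitive divisors]
{Doubly Primitive Divisors for Postcritically Finite Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be a rational function of degree $d\ge2$ over a number field,
and let $\alpha$ be a point with infinite orbit. A conjecture of Ingram
and Silverman, as corrected by Faber and Granville, predicts that for
all but finitely many admissible pairs $(m,n)$ there is a prime modulo
which the orbit of $\alpha$ has tail length $m$ and cycle length $n$.
For every postcritically finite $\f$, we prove the conjecture
unconditionally for a positive proportion of the points $\alpha$ over a
suitable number field, with a bound for the exceptional pairs that does
not depend on $\alpha$. For arbitrary $\f$ and a similar set of points,
we prove that each tail length occurs with all but finitely many cycle
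lengths. The primes are produced by Hilbert's reciprocity law.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a number field, let $\f\in K(z)$ have degree $d\ge2$, and let
$\alpha\in\PP^1(K)$ have infinite orbit. Modulo a prime $\gp$ of good
reduction the orbit is finite. We say that $\alpha$ has \emph{portrait
$(m,n)$ modulo $\gp$} if $\f^m(\alpha)$ is the first point of the orbit
that is periodic modulo $\gp$, and its exact period is $n$. Such a prime
is a \emph{doubly primitive divisor}: the congruence
\[
  \f^{i+j}(\alpha)\equiv\f^i(\alpha)\pmod{\gp}\qquad(i\ge0,\ j\ge1)
\]
holds for $(i,j)=(m,n)$, and fails if $i<m$ or $j<n$. The \emph{Zsigmondy
set} of the orbit is
\[
  \Zcal(\f,\alpha)=\bigl\{(m,n):
  \text{$\alpha$ has portrait $(m,n)$ modulo no prime}\bigr\}.
\]

The theorem of Bang~\cite{Bang} and Zsigmondy~\cite{Zs} shows that a
rational number other than $0$ and $\pm1$ has every sufficiently large
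multiplicative order modulo some prime. Ingram and
Silverman~\cite[\S2]{IS} proposed the finiteness of $\Zcal(\f,\alpha)$
as the dynamical counterpart. Faber and Granville~\cite{FG} found that
for certain maps one must discard a small value of $n$. We call $n$
\emph{admissible} if some point of exact period $n$ in $\PP^1(\Qbar)$ has
a nonperiodic preimage. Every $n\ge4$ is admissible, because cycles of
such lengths exist~\cite{Baker} and a completely invariant cycle has
length at most two. The corrected conjecture says that
$\Zcal(\f,\alpha)$ contains only finitely many pairs with $n$ admissible.

In this paper we prove the conjecture for a large set of orbits of each
\emph{postcritically finite} map, that is, each map whose critical points
all have finite orbits. The following statement is deduced from
Theorem~\ref{thm:main}, which applies to every rational map.

\begin{theorem}
\label{thm:pcf}
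Let $\f\in\Qbar(z)$ be postcritically finite of degree $d\ge2$. There are
a number field $K$ with $\f\in K(z)$, a set $\Acal\subset\PP^1(K)$ of
points with infinite orbit, and a constant $C$, with the following
properties.
\begin{enumerate}
\item[(a)]
The set $\Acal$ has positive lower density when $\PP^1(K)$ is ordered by
height.
\item[(b)]
If $\alpha\in\Acal$, if $n$ is admissible, and if $\max\{m,n\}>C$, then
$\alpha$ has portrait $(m,n)$ modulo some prime of $K$.
\end{enumerate}
\end{theorem}

\begin{remark}
Faber and Granville~\cite{FG} treat pairs $(m,n)$ with $n$ bounded, using
a case of the main theorem of~\cite{IS}. For unbounded $n$, the general
results over number fields are conditional. Gratton, Nguyen and
Tucker~\cite{GrNT} obtain the case $m=0$ from the $abc$ conjecture.
Ghioca, Nguyen and Tucker~\cite{GNT1,GNT2} treat both indices over
function fields, and over number fields under conjectures of $abc$ or
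Vojta type. For certain critical orbits the case $m=0$ is known
unconditionally, see~\cite{DH,Kr}. Apart from maps that come from
algebraic groups, we know of no earlier example of an orbit over a number
field for which the doubly indexed conjecture has been proved.
\end{remark}

\begin{remark}
Theorem~\ref{thm:pcf} does not settle the full conjecture. The field $K$
is constructed from $\f$, and $\Acal$ is defined by congruence conditions
at finitely many primes. In particular, we obtain nothing over $\QQ$. On
the other hand, $K$ may be required to contain any given number field,
and $C$ is the same for all $\alpha\in\Acal$.
\end{remark}

Proofs of Zsigmondy theorems usually show that a term is too large to be
made of old primes. Here an old prime may return to a power that one does
not know how to bound, which is why $abc$ enters the work cited above. We
make no attempt to bound these powers. Instead we take a sequence of
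units $U_j$, indexed by $j\in\ZZ/n\ZZ$, in the fields generated by the
points $\eta$ of period $n$, and we apply Hilbert reciprocity to $U_j$ and
$1-\f^m(\alpha)/\eta$. A prime at which the orbit has a shorter period
contributes a sequence with a shorter period, whatever its multiplicity.
A prime at which the orbit has a shorter tail contributes equally for $m$
and $m-1$, unless the cycle contains a critical point. We then arrange
that one wildly ramified place contributes something that cannot be
explained in these ways. The difficulty is to do so for all $m$ and all
large $n$ at once. We overcome it with a Euclidean algorithm that
transfers the question from period $n$ to one fixed prime period $q$.

\begin{remark}
Several of these ideas have antecedents. Rotkiewicz~\cite{Rot} and
Granville~\cite{Gr} evaluate Jacobi symbols of Lucas and Lehmer numbers
by the Euclidean algorithm, and Granville uses them to find primitive
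divisors of odd multiplicity. Stoll~\cite{Stoll} uses quadratic residues
to show that primitive parts of some critical orbits are not squares. Our
$U_j$ are variants of the dynamical units of Morton and
Silverman~\cite{MS}. The symbol in Lemma~\ref{lem:symbol} is a form of
the one studied by Rosset and Tate~\cite{RT}, and the term $\kappa_N$ in
Lemma~\ref{lem:P} is modeled on the power residue Mennicke symbol
of~\cite{BMS}.
\end{remark}

Section~\ref{sec:main} contains the general theorem, its proof, and the
deduction of Theorem~\ref{thm:pcf}. Section~\ref{sec:questions} describes
the limits of the method and poses two questions.

\section{A doubly indexed Zsigmondy theorem}
\label{sec:main}

We write $z_i=\f^i(z)$ for any point $z$. If $z$ is periodic, we allow
negative $i$ by going backwards around the cycle. A point with infinite
orbit is called \emph{wandering}.

\begin{theorem}
\label{thm:main}
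Let $\f\in\Qbar(z)$ have degree $d\ge2$. There are a number field $K$
over which $\f$ and its critical points are defined, a finite set $S$ of
primes of $K$ containing those of bad reduction, a nonempty open set
$\Ucal\subset\prod_{v\in S}\PP^1(K_v)$, and an integer $n_0$, such that
the following holds. Every $\alpha\in\PP^1(K)\cap\Ucal$ is wandering and
has no critical point in its orbit. For each such $\alpha$, each $m\ge0$,
and each $n\ge n_0$, there is a prime $\gp\notin S$ such that either
\begin{enumerate}
\item[(i)]
$\alpha$ has portrait $(m,n)$ modulo $\gp$, or
\item[(ii)]
$m\ge1$, and modulo $\gp$ the point $\alpha_{m-1}$ has exact period $n$
and is congruent to a critical point of $\f$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:rows}
In the setting of Theorem~\textup{\ref{thm:main}}, let
$\alpha\in\PP^1(K)\cap\Ucal$. For each $m$, only finitely many pairs
$(m,n)$ lie in $\Zcal(\f,\alpha)$. For $m=0$ they all satisfy $n<n_0$.
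\end{corollary}

\begin{proof}
For fixed $m\ge1$, the point $\alpha_{m-1}$ is congruent to a critical
point modulo only finitely many primes, and each of these satisfies~(ii)
for at most one $n$. For $m=0$, alternative~(ii) does not arise.
\end{proof}

We prove Theorem~\ref{thm:main} through a chain of lemmas, beginning with
a choice of coordinates. Let $K_0$ be any number field over which $\f$,
its fixed points, and its critical points are defined. Some fixed point
has multiplier $\lambda$ with $\lambda=1$ or $|\lambda|>1$ in a complex
embedding~\cite[\S12]{Milnor}. Thus
\begin{equation}
  \label{eq:lambda}
  \lambda\ne0\quad\text{and}\quad
  1+\lambda+\dots+\lambda^{n-1}\ne0\quad\text{for all $n\ge1$.}
\end{equation}
After conjugating by an element of $\PGL_2(K_0)$, we may assume that this
fixed point is $0$ and that $\infty$ is wandering. The primes at which
the conjugating map has bad reduction will be put into $S$.

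Lift $\f$ to a pair $F$ of forms of degree $d$ in $K_0[X,Y]$ with
$F(0,1)=(0,1)$, and write $F^N=(X_N,Y_N)$. For a form $G$ we abbreviate
$G(z,1)$ to $G(z)$. Then $Y_N(0)=1$, and
\begin{equation}
  \label{eq:Y}
  Y_{a+b}(z)=Y_a(z)^{d^b}\,Y_b(z_a)\qquad\text{if $z_a\ne\infty$.}
\end{equation}
The main objects in the proof are the forms
\[
  Q_n=\frac{X_nY-Y_nX}{X_1Y-Y_1X}\qquad(n\ge1),
\]
of degree $d^n-d$. The first lemma holds over any field, so it also
applies modulo primes of good reduction.

\begin{lemma}
\label{lem:Q}
\textup{(a)} The roots of $Q_n$ are the nonfixed points of period
dividing $n$, and the fixed points whose multiplier $\mu$ satisfies
$1+\mu+\dots+\mu^{n-1}=0$. The map $\f$ permutes them and preserves
multiplicities.
\par\noindent\textup{(b)} Let $V$ be a nonzero vector with
$Q_k(F^NV)=0$, and write $F^{N+k}V=wF^NV$. Then
$Q_{n+k}(V)=w^{d^{n-N}}Q_n(V)$ for all $n\ge\max\{N,1\}$.
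\par\noindent\textup{(c)} If $\gcd(n,k)=1$, then $Q_n$ and $Q_k\circ F^j$
have no common root, for any $j\ge0$.
\end{lemma}

\begin{proof}
Suppose that $V$ represents a fixed point with multiplier $\mu$, and
write $F^iV=c_iV$. Expanding $(\f^i(z)-z)/(\f(z)-z)$ at the fixed point
gives
\begin{equation}
  \label{eq:Qfixed}
  Q_i(V)=(c_i/c_1)(1+\mu+\dots+\mu^{i-1}).
\end{equation}
This identifies the roots in~(a). Along a cycle of nonfixed roots, either
the multiplier is $0$ and all multiplicities are $1$, or $\f$ conjugates
the germs of $\f^n$ at successive points. So multiplicities are
preserved.

In~(b) we have $F^{n+k}V=w^{d^{n-N}}F^nV$. This gives the result if $V$
does not represent a fixed point. If it does, then
$1+\dots+\mu^{k-1}=0$, and the result follows from~\eqref{eq:Qfixed}.

By~(b) with $N=0$, a common root of $Q_{n+k}$ and $Q_k$ is a root of
$Q_n$. Since $Q_1=1$, the Euclidean algorithm gives~(c) for $j=0$. The
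general case follows from~(a).
\end{proof}

By~\eqref{eq:lambda}, neither $0$ nor $\infty$ is a root of any $Q_n$.
Let $N_0$ be the product of the orders of those fixed point multipliers
that are roots of unity. If $\gcd(k,N_0)=1$, then no root of $Q_k$ is
fixed.

We next introduce a symbol for pairs of polynomials. Let $M$ be odd, and
let $\Lambda$ be a $p$-adic field containing a chosen primitive $M$th
root of unity $\zeta$. We use $\zeta$ to write the Hilbert symbol of
order $M$ additively, as $(a,b)_\Lambda\in\ZZ/M\ZZ$. It is bilinear and
antisymmetric, it satisfies $(a,1-a)=0$, and
$(a,b)_{\Lambda'}=(a,\Norm_{\Lambda'/\Lambda}b)_\Lambda$ if
$a\in\Lambda^*$ and $b$ lies in a finite extension $\Lambda'$. See
\cite[Chapters~V and~VI]{Neu} for these facts, the tame formula, and the
reciprocity law. Since $M$ is odd, signs of entries may be ignored.

\begin{definition}
Let $x\in\Lambda^*$, let $g\in\Lambda[z]$ satisfy $g(0)g(x)\ne0$, and let
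$f\in\Lambda(z)$ have no zero or pole at a root of $g$. We set
\[
  (f\mid g)_x=\sum_{g(\eta)=0}
  \bigl(f(\eta),\,1-x/\eta\bigr)_{\Lambda(\eta)}.
\]
Here and below, a sum of symbols over the roots of $g$ takes one root
$\eta$ from each conjugacy class and counts it $\ord_\eta g$ times.
\end{definition}

This symbol is additive in $f$ and in $g$. It depends on $f$ only through
the classes of the $f(\eta)$ modulo $M$th powers.

\begin{lemma}
\label{lem:symbol}
\textup{(a)} For $c\in\Lambda^*$ we have
\[
  (c\mid g)_x=\bigl(c,g(x)/g(0)\bigr)\quad\text{and}\quad
  (z\mid g)_x=\bigl(x,g(x)/g(0)\bigr).
\]
\textup{(b)} If $f\in\Lambda(z)$ and $g\in\Lambda'[z]$, with
$\Lambda'/\Lambda$ finite, then $(f\mid g)_x$ computed over $\Lambda'$
equals $(f\mid\Norm_{\Lambda'/\Lambda}g)_x$ computed over $\Lambda$.
\par\noindent\textup{(c)} If $f$ and $g$ are coprime polynomials that
vanish neither at $0$ nor at $x$, then
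\[
  (f\mid g)_x-(g\mid f)_x=\bigl(f(x),g(x)\bigr)-\bigl(f(0),g(0)\bigr).
\]
\end{lemma}

\begin{proof}
Part~(a) follows from the norm formula and $(x/\eta,1-x/\eta)=0$.
For~(b), take $g$ irreducible with root $\eta$. Both sides are then
$[\Lambda'(\eta):\Lambda(\eta)]$ times the same symbol in
$\Lambda(\eta)$.

For~(c) we use Weil reciprocity in Milnor $K$-theory: the residues of an
element of $K_3^{\mathrm{Mil}}(\Lambda(z))$ at the closed points $\eta$
of $\PP^1$, transferred to $K_2(\Lambda)$, have sum
zero~\cite[Chapter~7]{GS}. The transfer corresponds to corestriction, so
it carries the Hilbert symbol of $\Lambda(\eta)$ to that of $\Lambda$.
Apply this to $\{f,g,1-x/z\}$. The points $x$ and $0$ contribute
$(f(x),g(x))$ and $-(f(0),g(0))$. The roots of $f$ and of $g$ contribute
$(g\mid f)_x$ and $-(f\mid g)_x$. The point $\infty$ contributes nothing,
since $1-x/z$ equals $1$ there.
\end{proof}

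We now select an auxiliary period $q$ and the order $M$ of the symbols.
Fix a prime $q>2(1+d+d^2+d^3)$ that is unramified in $K_0$ and does not
divide $N_0$. The roots of $Q_q$ have exact period $q$. For a permutation
$(s_1,s_2,t_1,t_2)$ of $(0,1,2,3)$, put
\[
  R(z)=\frac{(z_{s_1}-z_{t_1})(z_{s_2}-z_{t_2})}
            {(z_{s_1}-z_{t_2})(z_{s_2}-z_{t_1})},
  \qquad T(z)=\frac{R(z_1)}{R(z)}.
\]

\begin{lemma}
\label{lem:T}
The permutation can be chosen so that $T(y)$ is not a root of unity for
some root $y$ of $Q_q$.
\end{lemma}

\begin{proof}
The function $R$ is not constant. Otherwise we could express $z_3$ as a
function of degree at most one in each of $z_0,z_1,z_2$, which would give
$d^3\le1+d+d^2$. Also $\deg R\le1+d+d^2+d^3$. Exchanging $s_2$ and $t_1$
replaces $R$ by $1-R$. So if the lemma failed, the complex absolute
values $|R|$ and $|1-R|$ would both be constant along a $q$-cycle. Then
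$R$ would take at most two values on the cycle, and $q\le2\deg R$,
contrary to the choice of $q$.
\end{proof}

Fix such a permutation. The Galois closure of $K_0$ is linearly disjoint
from $\QQ(\mu_q)$, so infinitely many primes $\ell\not\equiv1\pmod q$
split completely in $K_0$. Choose one with $\ell>d^q$, so large that at
all places above $\ell$ the coefficients of $F$ are integral and the
following numbers are units: the resultant of $F$, the multiplier
$\lambda$, the roots of $Q_q$, and the differences of distinct roots of
$Q_q$.

Fix an embedding $\Qbar\subset\Qbar_\ell$, so that $K_0\subset\QQ_\ell$.
For each root $y$ of $Q_q$, the field $\QQ_\ell(y)$ is unramified, its
residue field is generated by the reduction of $y$, and $T(y)$ is a unit.
By Lemma~\ref{lem:T} there is a largest $r\ge1$ such that every $T(y)$ is
an $\ell^{r-1}$th power in $\QQ_\ell(y)$. From now on,
\[
  M=\ell^r,\qquad E=\QQ_\ell(\zeta),\qquad \pi=1-\zeta.
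\]
The next lemma supplies the one nonvanishing statement that we need.

\begin{lemma}
\label{lem:test}
There is an $e\ge1$ with the following property. Let $L=E(\pi^{1/e})$,
and for a uniformizer $x$ of $L$ and $i\in\ZZ/q\ZZ$ put
\[
  \beta_i(x)=\sum_{Q_q(y)=0}\bigl(T(y_i),\,1-x/y\bigr)_{L(y)}.
\]
Then for all uniformizers $x,x'$ of $L$ we have
\begin{enumerate}
\item[(a)] $\beta_i(x)\ne0$ for some $i$, and
\item[(b)] $\beta_i(x')\ne\beta_{i+1}(x)$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and $y$, put $W=\QQ_\ell(y)$, and write $T(y_i)=u^{M/\ell}$ with
$u\in\Ocal_W^*$. The character $\psi_{i,y}(t)=(T(y_i),t)_{E(y)}$ takes
values in $(M/\ell)\ZZ/M\ZZ\cong\FF_\ell$. It is the Hilbert symbol of
order $\ell$ of $u$ and $t$, so it may be computed in $W'=W(\mu_\ell)$
after replacing $t$ by its norm. Let $\zeta'=\zeta^{M/\ell}$ and
$\pi'=1-\zeta'$.

We claim that $\psi_{i,y}(t)=0$ if $t\equiv1\pmod{\pi^2}$. Write
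$t=G(\zeta)$, where $G(Z)=1+(1-Z)^2G_0(Z)$ and $G_0\in\Ocal_W[Z]$. Define
$G_1\in\Ocal_W[Z]$ by
\[
  G_1(Z^{M/\ell})=\prod_{\omega^{M/\ell}=1}G(\omega Z).
\]
The norm of $t$ to $W'$ is $G_1(\zeta')$. Modulo $\ell$ we have
\[
  G_1(Z^{M/\ell})\equiv G(Z)^{M/\ell}
  \equiv1+(1-Z^{M/\ell})^2G_0(Z)^{M/\ell},
\]
so this norm is $1-b$ with $\pi'^2\mid b$. Up to a root of unity of order
prime to $\ell$, we have $u=1-a$ with $\ell\mid a$. We may assume that
$ab\ne0$. The ratio of $c=1-a(1-b)$ to $1-a$ is congruent to $1$ modulo
$\pi'^{\ell+1}$, so it is an $\ell$th power in $W'$. For symbols of order
$\ell$ it follows that
\[
  (1-a,1-b)=(c,1-b)=-(c,a)=-(1-a,a)=0.
\]
This proves the claim.

By the choice of $r$, there is a root $y$ for which, with $i=0$, the unit
$u$ is not an $\ell$th power in $W$. For this $y$ the character
$\psi_{0,y}$ is nonzero on the units. Otherwise $u^{1/\ell}$ would
generate an unramified extension of $W(\zeta)$, and so would lie in an
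abelian extension of $W$. The extension $W(u^{1/\ell})/W$ of degree
$\ell$ would then be Galois and would contain $W'$, which has degree
$\ell-1$ over $W$. This is impossible. Hence $a\mapsto\psi_{0,y}(1+\pi a)$
is a nonzero additive function on the residue field of $W$.

Now define $\FF_\ell$-linear functionals on $w\FF_\ell[w]$ by
\[
  \Psi_i(g)=\sum_{Q_q(y)=0}\psi_{i,y}\bigl(1+\pi g(1/y)\bigr).
\]
The conjugacy classes of roots are the same over $\QQ_\ell$ as over any
totally ramified extension. By the Chinese remainder theorem, the
residues of $g(1/y)$ for the different classes can be prescribed freely.
The multiplicities are less than $\ell$. Hence $\Psi_0\ne0$. Let $e\ge1$
be minimal such that the numbers $c_i=\Psi_i(w^e)$ are not all zero.
Since $\prod_iT(y_i)=1$, we have $\sum_ic_i=0$.

A uniformizer $x$ of $L$ satisfies an Eisenstein equation of degree $e$
over $E$. So $\Norm_{L/E}(1-xw)=1+\pi g_x(w)$, where $g_x\in w\Ocal_E[w]$
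has degree $e$ and its leading coefficient reduces to some
$\gamma(x)\in\FF_\ell^*$. The norm formula and the minimality of $e$ give
\[
  \beta_i(x)=\Psi_i(g_x\bmod\pi)=\gamma(x)c_i.
\]
This proves~(a). If~(b) failed, we would have $c_{i+1}=\theta c_i$ for
all $i$, with $\theta\in\FF_\ell^*$. Then $\theta^q=1$, so $\theta=1$
because $q\nmid\ell-1$. The $c_i$ would be equal and have sum zero, so
they would all vanish.
\end{proof}

Fix this field $L$. We need to know that orbits in $L$ stay away from
periodic points, for which we use the following well-known fact,
cf.~\cite{Lubin}.

\begin{lemma}
\label{lem:isolated}
Let $g$ be a power series converging on a closed disc $|z|\le\rho$ in
$\Qbar_p$, with $\rho\in|\Qbar_p^*|$, and suppose that
$|g(z)-z|\le|p|^2\rho$ there. Then every periodic point of $g$ in the
disc is fixed.
\end{lemma}

\begin{proof}
The iterates of $g$ satisfy the same hypothesis, so it is enough to
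exclude a point $\eta$ of prime period $t$. The function $g(z)-z$ has
Lipschitz constant at most $|p|^2$. Therefore
$g^{i+1}(\eta)-g^i(\eta)=(g(\eta)-\eta)(1+\epsilon_i)$ with
$|\epsilon_i|\le|p|^2$. Summing over $0\le i<t$ gives $|t|\le|p|^2$, which
is false.
\end{proof}

Let $\Wcal$ consist of the nonzero preperiodic points of $\f$ and the
poles of the iterates $\f^N$ with $N\ge1$. Then
$\f^{-1}(\Wcal)\subset\Wcal$ and $0,\infty\notin\Wcal$.

\begin{lemma}
\label{lem:P}
There are a nonempty open set $\Omega\subset L$ of wandering noncritical
uniformizers with $\f(\Omega)\subset\Omega$, and a positive integer
$P\equiv1\pmod q$, such that\textup:
\par\noindent\textup{(a)} $d^P\equiv1$ and
$1+d^k+\dots+d^{k(P-1)}\equiv0\pmod M$ for all $k\ge1$.
\par\noindent\textup{(b)} Let $G$ and $H$ be coprime forms over a finite
extension $L'$ of $L$, with all roots of $G$ in $\Wcal$, and let
$x\in\Omega$. Then the class of $(G\circ F^N)(x)$ modulo $M$th powers in
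$L'$, and the symbol
\[
  (H\circ F^N\mid G\circ F^N)_x,
\]
are periodic functions of $N\ge0$ with period $P$.
\end{lemma}

\begin{proof}
Let $B$ be the disc $|z|\le|\pi|^{1/e}$ in $\Qbar_\ell$. On $B$ the map
$\f$ is given by a series in $\lambda z+z^2\ZZ_\ell[[z]]$, so it is an
isometry of $B$ onto itself. Modulo $(\ell^s,z^s)$, the series of this
shape with unit linear coefficient form a finite group under composition,
of order $\ell-1$ times a power of $\ell$. Hence $\f^{(\ell-1)\ell^a}$
tends to the identity uniformly on $B$ as $a\to\infty$. The points of
$\Wcal\cap B$ are periodic, so by Lemma~\ref{lem:isolated} they are
finite in number.

Choose $0<\rho<|\pi|^{1/e}$ so small that the set $\Omega$ of
uniformizers of $L$ at distance at least $\rho$ from $\Wcal$ is nonempty.
This set is open and $\f$-stable, and its points are wandering and
noncritical. Choose $P_1=(\ell-1)\ell^a$ with $a\ge r$ so large that
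$|\f^{P_1}(z)-z|<|M|^2\rho$ on $B$. Then $d^{P_1}\equiv1\pmod M$. If
$P_1\mid N$ and $x\in\Omega$, then for $G$ as in~(b) we have
$|G(x_N)/G(x)-1|<|M|^2$, so by Hensel's lemma
\begin{equation}
  \label{eq:close}
  \text{$G(x_N)/G(x)$ is an $M$th power in $L'$.}
\end{equation}
Applying this to $G=Y_{P_1}$ and using~\eqref{eq:Y}, we find that
$Y_{tP_1}(x)$ and $Y_{P_1}(x)^t$ agree modulo $M$th powers. Put
$P_2=MP_1$. If $P_2\mid N$, then $Y_N(x)$ is an $M$th power, and hence so
is $(G\circ F^N)(x)/G(x)$.

We claim that if $P_2\mid N$, then
\begin{equation}
  \label{eq:kappa}
  (H\circ F^N\mid G\circ F^N)_x=(H\mid G)_x+(\deg G)(\deg H)\kappa_N,
\end{equation}
where $\kappa_N=(X_N\mid Y_N)_x$ and all symbols are taken over $L'$. We
have $(H\circ F^N)(z)=H(z_N)Y_N(z)^{\deg H}$, and we treat the two factors
separately. Up to a constant, $G\circ F^N$ is the product over the roots
$y$ of $G$ of the polynomials
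\begin{equation}
  \label{eq:fNy}
  f_{N,y}(z)=Y_N(z)-X_N(z)/y=Y_N(z)(1-z_N/y),
\end{equation}
which satisfy $f_{N,y}(0)=1$. By Lemma~\ref{lem:symbol}(a,b)
and~\eqref{eq:close}, the first factor contributes
\[
  \sum_{G(y)=0}\bigl(H(y),\,Y_N(x)(1-x_N/y)\bigr)_{L'(y)}=(H\mid G)_x.
\]
For the second, recall that $Y_N(0)$ and $Y_N(x)$ are $M$th powers. So
Lemma~\ref{lem:symbol}(c,a) gives
\[
  (Y_N\mid G\circ F^N)_x=(G\circ F^N\mid Y_N)_x
  =\bigl(G(1,0)X_N^{\deg G}\mid Y_N\bigr)_x=(\deg G)\kappa_N.
\]
This proves~\eqref{eq:kappa}.

Taking $(H,G)=(X_{P_2},Y_{P_2})$ in~\eqref{eq:kappa} gives
$\kappa_{N+P_2}=\kappa_{P_2}+\kappa_N$. Hence $\kappa_N=0$ whenever
$MP_2\mid N$. The integer $MP_2$ is prime to $q$, so it has a positive
multiple $P\equiv1\pmod q$. To obtain~(b), apply what we have proved with
$N=P$ to the forms $H\circ F^j$ and $G\circ F^j$. Finally, modulo $M$ the
sum in~(a) consists of $P/P_1$ equal blocks, and $M\mid P/P_1$.
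\end{proof}

\begin{definition}
For $x\in\Omega$, coprime $n,k\ge1$, and $j\ge0$, we set
\begin{align*}
  D_x(n,k,j)&=(Q_k\circ F^j\mid Q_n)_x,\\
  \delta_x(n,k,j)&=D_x(n,k,j+P)-D_x(n,k,j),
\end{align*}
with the symbols taken over $L$.
\end{definition}

It follows from Lemmas~\ref{lem:symbol}(c) and~\ref{lem:P}(b) that
\begin{equation}
  \label{eq:flip}
  D_x(n,k,N)-(Q_n\mid Q_k\circ F^N)_x
  \quad\text{has period $P$ in $N$.}
\end{equation}
This lets us run the Euclidean algorithm on the pair $(n,k)$.

\begin{lemma}
\label{lem:euclid}
We have $\delta_x(n,k+n,j)=\delta_x(n,k,j)$. If $n\ge j+P$, then also
$\delta_x(n+k,k,j)=\delta_x(n,k,j)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a root of $Q_n$, and write $F^n(\eta,1)=w\cdot(\eta,1)$.
Lemma~\ref{lem:Q}(b), applied to $V=F^N(\eta,1)$ with the roles of $n$
and $k$ exchanged, gives
\[
  (Q_{k+n}\circ F^N)(\eta)=w^{d^{N+k}}(Q_k\circ F^N)(\eta).
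\]
The exponents for $N=j$ and $N=j+P$ agree modulo $M$. This proves the
first identity.

Now let $N\le n$. At a root of $Q_k\circ F^N$, Lemma~\ref{lem:Q}(b) gives
$Q_{n+k}/Q_n=(Y_{N+k}/Y_N)^{d^{n-N}}$. Therefore
\begin{multline*}
  (Q_{n+k}\mid Q_k\circ F^N)_x-(Q_n\mid Q_k\circ F^N)_x\\
  =d^{n-N}\bigl[(Y_k\circ F^N\mid Q_k\circ F^N)_x
               -(Y\circ F^N\mid Q_k\circ F^N)_x\bigr].
\end{multline*}
By Lemma~\ref{lem:P}, the right side is the same for $N=j$ and $N=j+P$.
The second identity follows from~\eqref{eq:flip}.
\end{proof}

The next lemma rewrites $D_x(n,k,N)$ as a sum over points of period $k$.
We use it twice, first for a varying $k$ and then for $k=q$.

\begin{lemma}
\label{lem:transfer}
\textup{(a)} If $x\in\Omega$ and $\gcd(k,nN_0)=1$, then
\[
  D_x(n,k,N+kP)=D_x(n,k,N)\qquad\text{for $0\le N\le n-kP$.}
\]
\textup{(b)} There are a finite set $\Tcal$ of pairs $(h,j)$ with $j\ge0$,
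$h>j+P$ and $q\nmid h$, and integers $a_{i,h,j}$, such that for all
$x\in\Omega$, all $i\in\ZZ/q\ZZ$, and $\epsilon\in\{0,1\}$,
\[
  \beta_{i+\epsilon}(x)
  =\sum_{(h,j)\in\Tcal}a_{i,h,j}\,\delta_x(h,q,j+\epsilon).
\]
\end{lemma}

\begin{proof}
Let $\gcd(k,nN_0)=1$. With $f_{N,y}$ as in~\eqref{eq:fNy}, we first prove
that for $0\le N\le n$,
\begin{multline}
  \label{eq:transfer}
  D_x(n,k,N)=A(N)
  +\sum_{Q_k(y)=0}\bigl(Y_{n-N}(y)(x-y_{n-N}),\,f_{N,y}(x)\bigr)\\
  +\sum_{Q_k(y)=0}\bigl(Y_N(y)(1-y_N/y_{N-n}),\,1-x/y\bigr),
\end{multline}
where the symbols are taken in $L(y)$, and $A(N)$ depends only on $x$,
$n$, $k$, and $N\bmod P$.

By~\eqref{eq:flip}, it is enough to compute $(Q_n\mid g)_x$ for
$g=Q_k\circ F^N$. Put $J=X_1-zY_1$. If $y$ is a root of $Q_k$ and $\eta$
is a root of $f_{N,y}$, then $\eta_N=y$ and $\eta$ is not fixed, so
\begin{equation}
  \label{eq:Qn}
  Q_n(\eta)=Y_N(\eta)^{d^{n-N}}\cdot J(\eta)^{-1}
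  \cdot Y_{n-N}(y)\,(y_{n-N}-\eta).
\end{equation}
The first factor contributes $d^{n-N}(Y_N\mid g)_x$, which has period $P$
in $N$ by Lemma~\ref{lem:P}.

For the second factor, write $J=z^sJ_0$ with $J_0(0)\ne0$. By
Lemmas~\ref{lem:symbol} and~\ref{lem:P}(b), both $(z\mid g)_x$ and
$(J_0\mid g)_x-(g\mid J_0)_x$ have period $P$. A root $\xi$ of $J_0$ is a
fixed point, so
\[
  g(\xi)=Y_1(\xi)^{(1+d+\dots+d^{N-1})\deg Q_k}\,Q_k(\xi).
\]
Thus $(g\mid J_0)_x$ has period $P$ by Lemma~\ref{lem:P}(a), and hence so
does $(J\mid g)_x$.

For the remaining factor in~\eqref{eq:Qn}, we use
Lemma~\ref{lem:symbol}(b) and work over $L(y)$. Put $y'=y_{n-N}$, so that
$y=y'_{N-n}$. Then $f_{N,y}(y')=Y_N(y')(1-y'_N/y'_{N-n})$. This is
nonzero, because the period of $y$ does not divide $n$. By
Lemma~\ref{lem:symbol}(a,c), the contribution of $y$ is
\[
  \bigl(Y_{n-N}(y),f_{N,y}(x)\bigr)+\bigl(x-y',f_{N,y}(x)\bigr)
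  +\bigl(f_{N,y}(y'),1-x/y'\bigr).
\]
We sum over $y$, and reindex the last term by $y'$ using
Lemma~\ref{lem:Q}(a). This proves~\eqref{eq:transfer}.

(a) In~\eqref{eq:transfer}, the points $y_i$ have period $k$ in $i$, and
the class of $f_{N,y}(x)$ modulo $M$th powers has period $P$ in $N$.
By~\eqref{eq:Y} and Lemma~\ref{lem:P}(a),
\[
  Y_{i+kP}(y)/Y_i(y)=Y_k(y)^{d^i(1+d^k+\dots+d^{k(P-1)})}
\]
is an $M$th power for every $i\ge0$. So every term
of~\eqref{eq:transfer} has period $kP$.

(b) Take $k=q$, and write $N=a$ and $n=a-b$ with $b\le0\le a$. For fixed
$x$, formula~\eqref{eq:transfer} has the shape
\begin{multline}
  \label{eq:shape}
  D_x(a-b,q,a)=A_1(a-b,\,a\bmod P)+A_2(b,\,a\bmod P)+A_3(a)\\
  +\sum_{Q_q(y)=0}(y_a-y_b,\,1-x/y).
\end{multline}
Given $0\le i<q$ and $\mu,\nu\in\{1,2\}$, put $a_\mu=(i+s_\mu)P$, and
choose $b_\nu<-P$ with $b_\nu\equiv i+t_\nu\pmod q$. Since
$P\equiv1\pmod q$, each $a_\mu-b_\nu$ is prime to $q$. Consider
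\[
  \sum_{\mu,\nu}(-1)^{\mu+\nu}\,
  \delta_x(a_\mu-b_\nu,\,q,\,a_\mu+\epsilon).
\]
Each $\delta_x$ here is the value of~\eqref{eq:shape} at
$(a_\mu+\epsilon+P,\,b_\nu+\epsilon+P)$ minus its value at
$(a_\mu+\epsilon,\,b_\nu+\epsilon)$. In all eight values,
$a\equiv\epsilon\pmod P$. The terms $A_1$ cancel within each $\delta_x$.
The terms $A_2$ cancel in the sum over $\mu$, and the terms $A_3$ cancel
in the sum over $\nu$. What remains is
\[
  \sum_{Q_q(y)=0}
  \bigl(R(y_{i+\epsilon+1})/R(y_{i+\epsilon}),\,1-x/y\bigr)
  =\beta_{i+\epsilon}(x).
\]
So we may take for $\Tcal$ the set of all the pairs
$(a_\mu-b_\nu,\,a_\mu)$.
\end{proof}

To connect the two parts of Lemma~\ref{lem:transfer}, we need a small $k$
for which the Euclidean algorithm for $(n,k)$ passes through $(h,q)$. Let
$\Phi_n$ denote the $n$th cyclotomic polynomial, and recall that
$\deg\Phi_n\gg_\varepsilon n^{1-\varepsilon}$.

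\begin{lemma}
\label{lem:k}
Let $(h,j)\in\Tcal$. For every sufficiently large $n$ there is a positive
integer $k\le n^{9/10}$ with $\gcd(k,n\ell N_0)=1$ such that
\[
  \delta_x(n,k,j+\epsilon)=\delta_x(h,q,j+\epsilon)
  \qquad\text{for all $x\in\Omega$ and $\epsilon\in\{0,1\}$.}
\]
\end{lemma}

\begin{proof}
We use a standard consequence of Weil's bound for Kloosterman sums,
see~\cite{Shp}. If $\gcd(a,n)=1$ and $I,I'$ are sets of at most $n$
consecutive integers, then the number of $(u,u')\in I\times I'$ with
$uu'\equiv a\pmod n$ is
\[
  (\deg\Phi_n)\,n^{-2}\,\#I\,\#I'+O_\varepsilon(n^{1/2+\varepsilon}).
\]
Fix integers $h',q'$ with $hq'-h'q=1$. We count the pairs $(k,n')$ with
\[
  kn'\equiv-1\pmod n,\qquad 1\le k\le n^{9/10},\qquad
  0\le\frac{n'}n-\frac{h'}h\le\frac1{2hq},
\]
and $\gcd(k,\ell N_0)=1$. By M\"obius inversion over the divisors of
$\ell N_0$ that are prime to $n$, the main term is
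$\gg n^{-1/10}\deg\Phi_n$ and the error is $O(n^{1/2+\varepsilon})$. So
such a pair exists when $n$ is large.

Put $k'=(1+kn')/n$. Then $k'/k=n'/n+1/(nk)$. So for $n\ge2hq$, both
$n'/n$ and $k'/k$ lie in the interval $[h'/h,\,q'/q]$, whose length is
$1/(hq)$. It follows that
\[
  \begin{pmatrix}n&n'\\k&k'\end{pmatrix}
  \begin{pmatrix}h&h'\\q&q'\end{pmatrix}^{-1}
  =\begin{pmatrix}nq'-n'q&n'h-nh'\\kq'-k'q&k'h-kh'\end{pmatrix}
\]
is a matrix in $\SL_2(\ZZ)$ with nonnegative entries. It is therefore a
product of copies of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Thus $(n,k)$
is obtained from $(h,q)$ by repeatedly adding one coordinate to the
other. The first coordinate is always at least $h\ge j+1+P$, so
Lemma~\ref{lem:euclid} applies at every step.
\end{proof}

We can now define the global data in Theorem~\ref{thm:main}. Let
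\[
  K=K_0\bigl(\zeta,(1-\zeta)^{1/e}\bigr).
\]
Our embedding into $\Qbar_\ell$ determines a place $v_0$ with
$K_{v_0}=L$. Let $S_0$ be a finite set of primes of $K_0$ containing those
that divide $\ell\cdot d!$, those at which $F$ is not integral with unit
resultant, and those at which our change of coordinates has bad
reduction. Let $S$ be the set of primes of $K$ above $S_0$.

At each $v\in S$ there is a fixed point $\xi_v$ whose multiplier has
$v$-adic absolute value at most $1$, as observed by Benedetto
(see~\cite{Ben}). Otherwise the fixed point formula $\sum1/(1-\mu)=1$
of~\cite[\S12]{Milnor} would be violated. We choose $\xi_v$ to depend
only on the prime of $K_0$ below $v$, and we take $\xi_v=0$ if
$v\mid\ell$.

Every small disc about $\xi_v$ is mapped into itself by $\f$, and a
sufficiently small one contains no other periodic point. This is clear if
$\xi_v$ is attracting, and otherwise it follows from
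Lemma~\ref{lem:isolated} applied to an iterate of $\f$. So for each
$v\in S$ other than $v_0$, there is an $\f$-stable disc
$\Omega_v\subset K_v$ about $\xi_v$ such that
\begin{equation}
  \label{eq:disc}
  |x-\xi_v|_v<|M|_v^2\,|\eta-\xi_v|_v
\end{equation}
for all $x\in\Omega_v$ and all periodic points $\eta\ne\xi_v$. We put
$\Omega_{v_0}=\Omega$ and
\[
  \Ucal=\prod_{v\in S}\Omega_v.
\]
If $\alpha\in K\cap\Ucal$, then the whole orbit of $\alpha$ lies in
$\Ucal$. By Lemma~\ref{lem:P}, the orbit is infinite and contains no
critical point.

\begin{definition}
A function $f:\ZZ/n\ZZ\to\ZZ/M\ZZ$ is \emph{imprimitive} if $\Phi_n(t)$
divides $\sum_{j=0}^{n-1}f(j)t^j$ in $(\ZZ/M\ZZ)[t]$.
\end{definition}

The imprimitive functions form a translation invariant group, which
contains every function whose period is a proper divisor of $n$. Since
$\Phi_n$ is monic, an imprimitive function supported on $\deg\Phi_n$
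consecutive residues is zero.

\begin{lemma}
\label{lem:global}
Let $\alpha\in K\cap\Ucal$, let $m\ge0$, and let $n\ge2$. Suppose that no
prime outside $S$ satisfies~\textup{(i)} or~\textup{(ii)} of
Theorem~\textup{\ref{thm:main}}. Then for every $k$ prime to $n$, the
function
\[
  \Delta(j)=\delta_{\alpha_m}(n,k,j)-\delta_{\alpha_{m-1}}(n,k,j+1)
\]
has period $n$ and is imprimitive. Here and below, terms involving
$\alpha_{m-1}$ are omitted if $m=0$.
\end{lemma}

\begin{proof}
Let $U_j=(Q_k\circ F^{j+P})/(Q_k\circ F^j)$. This is homogeneous of degree
divisible by $M$, and $U_j=U_0\circ F^j$. So for each root $\eta$ of
$Q_n$,
\begin{equation}
  \label{eq:U}
  U_j(\eta)\equiv U_0(\eta_j)\quad\text{modulo $M$th powers in $K_0(\eta)$.}
\end{equation}
For $x$ in the orbit of $\alpha$ and a finite place $v$ of $K$, let
$\sigma_v(x,j)$ be the symbol $(U_j\mid Q_n)_x$ computed over $K_v$. It
has period $n$ in $j$, and $\sigma_{v_0}(x,j)=\delta_x(n,k,j)$. Hilbert's
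reciprocity law in the totally complex fields $K(\eta)$ gives
\[
  \sum_v\sigma_v(x,j)=0,
\]
with only finitely many nonzero terms. It therefore suffices to show that
the sum over $v\ne v_0$ of
\[
  \Delta_v(j)=\sigma_v(\alpha_m,j)-\sigma_v(\alpha_{m-1},j+1)
\]
is imprimitive.

\emph{Places in $S$.} Let $v\in S$ with $v\ne v_0$. By~\eqref{eq:U}, the
roots $\eta$ that are fixed points contribute a constant to
$\sigma_v(x,j)$, by which we mean a quantity independent of $j$. For the
other roots, \eqref{eq:disc} allows us to replace $x$ by $\xi_v$. Hence
\[
  \sigma_v(x,j)=\text{constant}
  +\sum_{\text{$\eta$ not fixed}}
   \bigl(U_j(\eta),\,1-\xi_v/\eta\bigr)_{K_v(\eta)}.
\]
If $v\mid\ell$, the last sum vanishes because $\xi_v=0$. Otherwise we add
these sums over all $v$ above a given $v'\in S_0$, and we claim that the
total is zero.

Indeed, both entries of the symbol lie in $K_0(\eta)$. The contribution
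of the $K_0$-conjugates of $\eta$ is the sum of the symbols of these two
elements over all places above $v'$ of the algebra
$K_0(\eta)\otimes_{K_0}K$. By the norm formula, this is $[K:K_0(\zeta)]$
times the corresponding sum for $K_0(\eta)\otimes_{K_0}K_0(\zeta)$. View
the latter sum as an $M$th root of unity. The group
$\Gal(K_0(\zeta)/K_0)$ fixes both entries and permutes the places, so it
fixes this root of unity. Since $K_0\subset\QQ_\ell$, the root of unity is
trivial. This proves the claim. So the places of $S$ other than $v_0$
together contribute a constant.

\emph{Places outside $S$.} Let $v\notin S$, with $v$ normalized on $K_v$
and extended to its algebraic closure. Bars denote reductions. By Gauss's
lemma, each $Q_i$ is integral at $v$ and reduces to the corresponding
nonzero form for $\bar F$. Write $x=a/b$ and $\eta=a'/b'$ as quotients of
coprime integers of $K_v$ and $K_v(\eta)$, so that
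\[
  1-\frac x\eta=(a'b-ab')\cdot\frac1{a'}\cdot\frac1b.
\]
The factor $1/b$ contributes to $\sigma_v(x,j)$ its symbol with the
product of the $U_j(\eta)$ over all roots of $Q_n$. This is a constant,
by~\eqref{eq:U} and Lemma~\ref{lem:Q}(a).

For the other two factors we use the tame formula. Modulo $M$th powers,
$U_j(\eta)$ equals $U_j(a',b')$, which is a unit by Lemma~\ref{lem:Q}(c)
for $\bar F$. Its class depends only on the point $\bar\eta_j$. The factor
$1/a'$ contributes only if $\bar\eta$ is the fixed point $0$, so it gives
a constant. The factor $a'b-ab'$ contributes only if $\bar\eta=\bar x$,
and it then gives
\[
  [K_v(\eta):K_v]\;v(a'b-ab')\;\chi(\bar x_j).
\]
Here $\chi$ is the $M$th power residue character of the reduction of
$U_0$, computed in the residue field of $K_v$ and taken with the sign
from the tame formula. Summing over $\eta$ and using Gauss's lemma, we
obtain
\begin{equation}
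  \label{eq:tame}
  \sigma_v(x,j)=\text{constant}+\nu(x)\chi(\bar x_j),
  \qquad \nu(x)=v\bigl(Q_n(a,b)\bigr).
\end{equation}
The last term is absent unless $\bar x$ is a root of $\bar Q_n$. So
$\sigma_v(x,\cdot)$ is imprimitive unless $\bar x$ has exact period $n$.

If $\bar\alpha_m$ does not have exact period $n$, then neither does
$\bar\alpha_{m-1}$, and $\Delta_v$ is imprimitive. Suppose that
$\bar\alpha_m$ has exact period $n$. Since~(i) fails, $m\ge1$ and
$\bar\alpha_{m-1}$ lies in the same cycle. Since~(ii) fails and the
residue characteristic exceeds $d$, the map $\bar\f$ is unramified at
$\bar\alpha_{m-1}$. Hence $\f$ preserves chordal distances on the residue
disc of $\alpha_{m-1}$. When $\bar x$ is not fixed, $\nu(x)$ is the
valuation of the chordal distance from $x$ to $x_n$. Therefore
$\nu(\alpha_m)=\nu(\alpha_{m-1})$, and~\eqref{eq:tame} shows that
$\Delta_v$ is constant.
\end{proof}

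\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Choose $n_0\ge2$ so that for all $n\ge n_0$ and all $(h,j)\in\Tcal$,
Lemma~\ref{lem:k} applies and
\[
  (n^{9/10}+1)P+j<\deg\Phi_n.
\]
This choice does not involve $\alpha$ or $m$. Suppose that the conclusion
fails for some $\alpha\in K\cap\Ucal$, some $m\ge0$, and some $n\ge n_0$.

Fix $(h,j_0)\in\Tcal$, let $k$ be given by Lemma~\ref{lem:k}, and put
\[
  \Gamma(j)=D_{\alpha_m}(n,k,j)-D_{\alpha_{m-1}}(n,k,j+1).
\]
The function in Lemma~\ref{lem:global} is
$\Delta(j)=\Gamma(j+P)-\Gamma(j)$. By Lemma~\ref{lem:transfer}(a),
\begin{equation}
  \label{eq:Gamma}
  \Gamma(j+kP)=\Gamma(j)\qquad\text{for $0\le j<n-kP$.}
\end{equation}
So the imprimitive function $\Delta(j+kP)-\Delta(j)$ is supported on
$(k+1)P<\deg\Phi_n$ consecutive residues, and hence is zero. Thus $\Delta$
has periods $n$ and $kP$. Since $\gcd(n,k)=1$, it has period $P$.
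Using~\eqref{eq:Gamma} once more, we get
\[
  k\Delta(j_0)=\sum_{t=0}^{k-1}\Delta(j_0+tP)
  =\Gamma(j_0+kP)-\Gamma(j_0)=0.
\]
Since $\ell\nmid k$, it follows that $\Delta(j_0)=0$. By
Lemma~\ref{lem:k}, this says that
\[
  \delta_{\alpha_m}(h,q,j_0)-\delta_{\alpha_{m-1}}(h,q,j_0+1)=0.
\]

The last equation holds for every $(h,j_0)\in\Tcal$. So
Lemma~\ref{lem:transfer}(b) gives $\beta_i(\alpha)=0$ for all $i$ if
$m=0$, and $\beta_i(\alpha_m)=\beta_{i+1}(\alpha_{m-1})$ for all $i$ if
$m\ge1$. Every point of the orbit is a uniformizer of $L$, so either
conclusion contradicts Lemma~\ref{lem:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:pcf}}]
Take $K$ and $\Ucal$ from Theorem~\ref{thm:main}, and let
$\Acal=\PP^1(K)\cap\Ucal$.

(a) By weak approximation and compactness, finitely many
$\PGL_2(K)$-translates of $\Ucal$ cover $\prod_{v\in S}\PP^1(K_v)$. Each
translation changes the multiplicative height by a bounded factor. The
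number of points of $\PP^1(K)$ of absolute height at most $H$ is
asymptotic to a constant times $H^{2[K:\QQ]}$, by Schanuel's
theorem~\cite{Sch}. Hence $\Acal$ has positive lower density.

(b) Increase $n_0$ so that it exceeds the length of every cycle on which
a critical point lands. Then no critical point has exact period
$n\ge n_0$ modulo a prime of good reduction. So~(ii) cannot occur, and
every pair $(m,n)$ with $n\ge n_0$ is a portrait of every
$\alpha\in\Acal$.

The finitely many admissible $n<n_0$ are handled by the argument of Faber
and Granville~\cite{FG}, which we recall in order to see that it is
uniform in $\alpha$. Let $\eta$ be a nonperiodic point such that $\eta_1$
has exact period $n$. Then $\f^{-4}(\eta)$ has at least three
points~\cite[Proposition~3.44]{Sil}. Let $K'$ be the extension of $K$ that
they generate. Let $S'$ be a finite set of primes of $K'$ outside of which
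$\f$ has good reduction and $\eta,\eta_1,\dots,\eta_n$ remain distinct. By
Siegel's theorem, every $x\in\PP^1(K)$ outside a finite set $\Sigma$ is
congruent to a point of $\f^{-4}(\eta)$ modulo some prime not in $S'$.

If $m\ge5$ and $\alpha_{m-5}\notin\Sigma$, then $\alpha_{m-1}\equiv\eta$
modulo such a prime, so $\alpha$ has portrait $(m,n)$ there. Finally, the
canonical height of $\alpha_{m-5}$ is $d^{m-5}\hat h_\f(\alpha)$, and
$\hat h_\f$ has a positive lower bound on the wandering points of
$\PP^1(K)$ by Northcott's theorem~\cite[Chapter~3]{Sil}. So
$\alpha_{m-5}\notin\Sigma$ once $m$ exceeds a bound that is independent
of $\alpha$.
\end{proof}

\begin{example}
Let $\f(z)=z^2-1$. Its critical points $0$ and $\infty$ are periodic. Every
$n$ is admissible. Indeed, the negative of a finite fixed point is not
periodic, the point $1$ is a nonperiodic preimage of the cycle
$\{0,-1\}$, and $Q_3$ has no fixed root. So there are a number field $K$
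and a constant $C$ such that
\[
  \Zcal(z^2-1,\alpha)\subset[0,C]\times[1,C]
\]
for a positive proportion of $\alpha\in K$. For these orbits no period
needs to be discarded, and the Zsigmondy set is finite, as originally
conjectured in~\cite{IS}.
\end{example}

\section{Remarks and Questions}
\label{sec:questions}

\begin{remark}
Postcritical finiteness is used only to exclude alternative~(ii) of
Theorem~\ref{thm:main}. At a prime of that kind, the multiplicity
$\nu(x)$ in~\eqref{eq:tame} increases as $x$ moves from $\alpha_{m-1}$ to
$\alpha_m$, although the orbit has already entered its cycle. Our
argument does not distinguish this contribution from that of a prime with
portrait $(m,n)$.
\end{remark}

\begin{question}
Can alternative~\textup{(ii)} be removed from
Theorem~\textup{\ref{thm:main}} for maps with a wandering critical point?
\end{question}

\begin{remark}
The proof of Theorem~\ref{thm:main} works without change if $K$ is
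replaced by any finite extension that has a place of local degree one
over $v_0$. However, the method does require points that are not defined
over $K_0$. If $\alpha\in K_0$, then the Galois symmetry that removes the
bad primes in Lemma~\ref{lem:global} removes the contribution of $v_0$ as
well. For maps and points over $\QQ$, this symmetry rules out all symbols
of odd order, but it says nothing about the quadratic symbol.
\end{remark}

\begin{question}
Can quadratic symbols at $2$ and $\infty$ be used to prove that
$\Zcal(z^2-1,\alpha)$ is finite for a positive proportion of
$\alpha\in\QQ$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Baker}
I.~N. Baker, Fixpoints of polynomials and rational functions,
\emph{J. London Math. Soc.} \textbf{39} (1964), 615--622.

\bibitem{Bang}
A.~S. Bang, Taltheoretiske Unders{\o}gelser,
\emph{Tidsskrift Mat.} (5) \textbf{4} (1886), 70--80, 130--137.

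\bibitem{BMS}
H.~Bass, J.~Milnor, and J.-P. Serre, Solution of the congruence subgroup
problem for $\SL_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$,
\emph{Publ. Math. IH\'ES} \textbf{33} (1967), 59--137.

\bibitem{Ben}
R.~L. Benedetto, \emph{Dynamics in One Non-Archimedean Variable},
Grad. Stud. Math. 198, Amer. Math. Soc., 2019.

\bibitem{DH}
K.~Doerksen and A.~Haensch, Primitive prime divisors in zero orbits of
polynomials, \emph{Integers} \textbf{12} (2012), 465--472.

\bibitem{FG}
X.~Faber and A.~Granville, Prime factors of dynamical sequences,
\emph{J. Reine Angew. Math.} \textbf{661} (2011), 189--214.

\bibitem{GNT1}
D.~Ghioca, K.~Nguyen, and T.~J. Tucker, Portraits of preperiodic points
for rational maps, \emph{Math. Proc. Cambridge Philos. Soc.}
\textbf{159} (2015), 165--186.

\bibitem{GNT2}
D.~Ghioca, K.~D. Nguyen, and T.~J. Tucker, Squarefree doubly primitive
divisors in dynamical sequences, \emph{Math. Proc. Cambridge Philos.
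Soc.} \textbf{164} (2018), 551--572.

\bibitem{GS}
P.~Gille and T.~Szamuely, \emph{Central Simple Algebras and Galois
Cohomology}, Cambridge Univ. Press, 2006.

\bibitem{Gr}
A.~Granville, Primitive prime factors in second-order linear recurrence
sequences, \emph{Acta Arith.} \textbf{155} (2012), 431--452.

\bibitem{GrNT}
C.~Gratton, K.~Nguyen, and T.~J. Tucker, $ABC$ implies primitive prime
divisors in arithmetic dynamics, \emph{Bull. Lond. Math. Soc.}
\textbf{45} (2013), 1194--1208.

\bibitem{IS}
P.~Ingram and J.~H. Silverman, Primitive divisors in arithmetic dynamics,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{146} (2009), 289--302.

\bibitem{Kr}
H.~Krieger, Primitive prime divisors in the critical orbit of $z^d+c$,
\emph{Int. Math. Res. Not.} (2013), no.~23, 5498--5525.

\bibitem{Lubin}
J.~Lubin, Nonarchimedean dynamical systems, \emph{Compositio Math.}
\textbf{94} (1994), 321--346.

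\bibitem{Milnor}
J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton
Univ. Press, 2006.

\bibitem{MS}
P.~Morton and J.~H. Silverman, Periodic points, multiplicities, and
dynamical units, \emph{J. Reine Angew. Math.} \textbf{461} (1995),
81--122.

\bibitem{Neu}
J.~Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{RT}
S.~Rosset and J.~Tate, A reciprocity law for $K_2$-traces,
\emph{Comment. Math. Helv.} \textbf{58} (1983), 38--47.

\bibitem{Rot}
A.~Rotkiewicz, Applications of Jacobi's symbol to Lehmer's numbers,
\emph{Acta Arith.} \textbf{42} (1983), 163--187.

\bibitem{Sch}
S.~H. Schanuel, Heights in number fields, \emph{Bull. Soc. Math. France}
\textbf{107} (1979), 433--449.

\bibitem{Shp}
I.~E. Shparlinski, Modular hyperbolas, \emph{Jpn. J. Math.} \textbf{7}
(2012), 235--294.

\bibitem{Sil}
J.~H. Silverman, \emph{The Arithmetic of Dynamical Systems},
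Grad. Texts in Math. 241, Springer, 2007.

\bibitem{Stoll}
M.~Stoll, Galois groups over $\QQ$ of some iterated polynomials,
\emph{Arch. Math.} \textbf{59} (1992), 239--244.

\bibitem{Zs}
K.~Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.}
\textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
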